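\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ad}{ad}
\newenvironment{st}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title[Vector bundles on elliptic surfaces]{Vector bundles on elliptic surfaces:\\ the homeomorphism type of the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction.}

Let $S$ be a simply connected algebraic elliptic surface, each of whose singular fibers is an irreducible nodal curve or a multiple of a smooth curve. Write $f$ for a general fiber, $\chi=p_g(S)+1$, and $m_1\le m_2$ for the multiplicities, which are coprime and may equal $1$. Fix $r\ge2$ and a divisor $\Delta$ whose fiber degree $d=\Delta\cdot f$ is prime to $r$. Let $M$ be the Gieseker moduli space of sheaves of rank $r$, determinant $\Delta$ and given $c_2$, for a suitable polarization, and let $2t=\dim M$. Define $a$, $b$ and $Y$ by
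\[br-ad=1,\qquad 0<a<r,\qquad Y=J^b(S),\]
where $J^b(S)$ is the relative Picard surface of degree $b$. Friedman [5] proved for $r=2$ that $M$ is birational to the Hilbert scheme $Y^{[t]}$, and Bridgeland [2] and Yoshioka [14] extended this to all ranks. In this paper we classify the spaces $M$ up to isomorphism, deformation and homeomorphism.

Assume $t\ge2$. The \emph{level} of a rational number $s$ is the smaller of the denominators of $m_1s$ and $m_2s$. A \emph{wall} is a rational number of level at most $t$, and a \emph{chamber} is a component of the complement of the walls in $(0,\frac12)$. The \emph{first} chamber is $(0,1/tm_2)$. We attach to $M$ the chamber $I$ which contains $\|a/r+\varepsilon\|$ for small $\varepsilon>0$, where $\|\cdot\|$ is the distance to the nearest integer. We make the following assumption:
\[(*)\quad S\text{ has Kodaira dimension one, or is rational and has no multiple fiber.}\]

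\begin{st}{Theorem 1}
Let $M$ and $M'$ be two such moduli spaces, of arbitrary ranks and of dimension $2t\ge4$, on surfaces satisfying $(*)$.
\begin{itemize}
\item[(i)] $M\cong M'$ if and only if $Y\cong Y'$ and $I=I'$.
\item[(ii)] Suppose that $I$ is not the first chamber. Then $M$ and $M'$ are homeomorphic if and only if they are deformation equivalent, if and only if
\[(\chi,m_1,m_2,I)=(\chi',m_1',m_2',I').\]
\item[(iii)] Suppose that $(\chi,m_1,m_2)=(\chi',m_1',m_2')$. Then the graded rings $H^*(M;\Z)$ and $H^*(M';\Z)$ are isomorphic if and only if $M$ and $M'$ are deformation equivalent, if and only if $I=I'$.
\end{itemize}
\end{st}

\begin{st}{Theorem 2}
Assume $(*)$ and $t\ge2$. The following are equivalent.
\begin{itemize}
\item[(i)] $M\cong Y^{[t]}$.
\item[(ii)] $M$ has the rational cohomology ring of a Hilbert scheme of points on some smooth projective surface.
\item[(iii)] $I$ is the first chamber, that is, $r>atm_2$ or $r\ge(r-a)tm_2$.
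\end{itemize}
\end{st}

For $r=2$, $M$ is the space $\overline{\mathfrak M}_t$ of [5] and $I$ is the chamber adjacent to $\frac12$. The two theorems then give:

\begin{st}{Corollary 3}
Assume $(*)$ and $t\ge2$. The homeomorphism type of $\overline{\mathfrak M}_t$ determines, and is determined by, $t$, $p_g$, $m_1$ and $m_2$. Unless $t=2$ and $m_1=m_2=1$, $\overline{\mathfrak M}_t$ is not homotopy equivalent to any Hilbert scheme of points on a smooth projective surface.
\end{st}

Every pair $(Y,I)$ occurs. Thus, if $Y$ has no multiple fibers and is not a K3 surface, the moduli spaces attached to $Y$ have exactly $\frac12\sum_{n\le t}\varphi(n)$ homotopy types, where $\varphi$ is Euler's function, although they are all birational.

The assumption $(*)$ costs nothing in the topological classification. On a K3 surface, $M$ is deformation equivalent to $Y^{[t]}$ by [9]. On a rational surface with a multiple fiber, $M$ deforms to a moduli space, with known chamber, on a surface without one (2.4). One question is not decided here: whether two Hilbert schemes $Y^{[t]}$ and $Y'^{[t]}$ are homeomorphic when the multiplicities differ but $p_g$ and the divisibility of the canonical class agree. Compare [13, \S9].

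Friedman conjectured that the birational map to $Y^{[t]}$ is an isomorphism when $r=2$ and $S$ has a section [5, 4.13], and observed that for $t=2$ multiple fibers prevent this. Bernardara and Hein [1], working on K3 surfaces, found Mukai flops among such maps and indicated a counterexample to the conjecture. Corollary 3 shows that for $t\geq3$ and $p_g\ne1$ there is not even a homotopy equivalence. The sufficient condition $r>at$ for an isomorphism is due to Bridgeland. By Theorem 2 it needs the factor $m_2$ when there are multiple fibers, and we do not use that part of [2]. Yoshioka [15] studied the birational map by crossing walls for sheaves with torsion, and derived the Hodge numbers of $M$ from those of the Hilbert scheme. The rank two Donaldson polynomials, whose calculation was begun in [5], are all known [4].

The proofs rest on the polynomial $L\mapsto\int_Me^L\hat A(M)$ on the whole of $H^2(M)$. It is a homeomorphism invariant by Novikov's theorem [12], and its part of top degree depends only on the cohomology ring. (A general shape for such Riemann--Roch numbers is conjectured in [8].) We expand it in powers of a quadratic form, with coefficients depending on two linear forms, and the expansion turns out to be unique. A wall of level $n\ge3$ first affects the $n$th coefficient. We find its effect by a blowup and an elementary modification, in the manner of [7]. For the second coefficient we borrow an idea from [5]: the contribution of a multiple fiber is local, so it may be evaluated on a rational surface. Elementary inequalities then recover the multiplicities and the chamber.

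Sections 1 and 2 show that the isomorphism type depends only on $(Y,I)$ and the deformation type only on $(\chi,m_1,m_2,I)$. Section 3 states the two Riemann--Roch formulas, and Section 4 deduces Theorems 1 and 2. The proofs of the formulas are postponed to Sections 5 and 6. An appendix treats the uniqueness of the expansion.

\section*{Notation and preliminaries.}

We work over $\C$. Elliptic surfaces $\pi\colon S\to\PP^1$ are as in the first sentence of the introduction, and $(*)$ is assumed only where stated. Put $m=m_1m_2$. The class $\kappa=f/m$ is integral and primitive, and
\[K_S=k\kappa,\qquad k=\chi m-m_1-m_2.\]
Here $k=-1$ if $S$ is rational, that is if $\chi m_1=1$; $k=0$ if $S$ is a K3 surface; and $k>0$ otherwise. If $m_i>1$, then $F_i$ is the reduced multiple fiber and $p_i=\pi(F_i)$. The \emph{index} $\iota(S)$ is the least positive fiber degree of a divisor.

A \emph{fiber sheaf} is a sheaf $G$ supported on finitely many fibers. It has \emph{type} $(\rho,\theta)$ if $c_1(G)=\rho f$ and $\chi(G)=\theta$, where $\rho\in\Q$. Its stability refers to the slope $\theta/\rho$. The points of $M$ are the torsion free sheaves with the given Chern classes which are stable on the generic fiber. We use the following results of Bridgeland [2, \S\S4--7].

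\begin{st}{Theorem 0.1}
\begin{itemize}
\item[(i)] Let $\rho>0$ and $\theta$ be integers with $\theta$ prime to $\rho\,\iota(S)$. The stable fiber sheaves of type $(\rho,\theta)$ satisfy $G\otimes K_S\cong G$ and have a fine moduli space $N\cong J^\theta(S)$. This surface has the same Jacobian, multiplicities and index as $S$. The universal sheaf defines an equivalence $D(N)\to D(S)$, which restricts to an equivalence on each smooth fiber and acts on (rank, fiber degree) through $SL_2(\Z)$.
\item[(ii)] For $t\ge0$, $M$ is a smooth irreducible projective fine moduli space. There is such an equivalence $\Phi\colon D(Y)\to D(S)$ with matrix $\left(\begin{smallmatrix}r&a\\d&b\end{smallmatrix}\right)$, for which $Z\mapsto\Phi(I_Z)$ is a birational map $Y^{[t]}\dashrightarrow M$. It is an open immersion on the set of $Z$ such that $I_Z$ has no nonzero map to a stable fiber sheaf of type $(a,-r)$.
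\item[(iii)] Given $Y$, $t$ and $0<a<r$ with $r$ prime to $a\,\iota(Y)$, there is an $M$ with these invariants.
\end{itemize}
\end{st}

Let $Y$ be any smooth projective surface with $b_1=0$, and let $t\ge2$. Every class in $H^2(Y^{[t]};\Q)$ is uniquely of the form $L=D_\alpha-\lambda\delta$, where $D_\alpha$ is the symmetrization of $\alpha\in H^2(Y;\Q)$ and $2\delta$ is the divisor of nonreduced subschemes. Put $z=\frac12\alpha(\alpha-K)+\chi(\OO_Y)$. We write $O(z^n)$ for terms of degree at most $n$ in $z$.

\begin{st}{Lemma 0.2}
The integral $\int e^L\operatorname{td}(Y^{[t]})$ is a universal polynomial in $z$, $\lambda$, $\alpha K$, $K^2$ and $\chi=\chi(\OO_Y)$, of the form
\begin{equation}\binom{z-(t-1)(\lambda^2-1)}{t}+R\,\frac{z^{t-2}}{(t-2)!}+O(z^{t-3}).\tag{1}\end{equation}
Up to the product of $K^2$ with a quartic polynomial in $\lambda$,
\[R=(\chi-2)\frac{\lambda^4-\lambda^2}4-(\alpha K)\frac{\lambda^3-\lambda}6.\]
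\end{st}
\begin{proof}
Universality is proved in [3, \S\S3--4] by a recursion which applies to arbitrary classes $\alpha$. By [3, Theorem 5.3], the binomial coefficient is the answer for a K3 surface, and the generating series in $t$ for $Y$ is the K3 series times a series independent of $z$. The latter has constant term $1$ and no linear term, which gives (1). To find $R$ take $t=2$. For $\lambda=0,1$ we have $R=0$ by [3, Lemma 5.1]. Restriction to the divisor $2\delta$ shows that changing $\lambda$ from $j-1$ to $j+1$ lowers the Euler characteristic by $\chi(\OO(2\alpha)\otimes\Sym^{j-1}\Omega^1_Y)$. This is $4jz+j^2\alpha K-(2j^3+j)\chi$, plus $K^2$ times a cubic in $j$. The formula follows.
\end{proof}

When $Y$ is elliptic we also put $x=\alpha\cdot f$ and $\xi=\alpha\cdot\kappa$, so that $x=m\xi$. We write $h\colon Y^{[t]}\to\Sym^t\PP^1=\PP^t$ for the natural map. Its fibers have dimension $t$, $h^*\OO(1)=D_f$, and $K_{Y^{[t]}}=\frac kmD_f$. Twisting $L$ by $h^*\OO(1)$ replaces $z$ by $z+x$.

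\section*{1. Walls and chambers.}

For a fiber sheaf $G$ of type $(\rho,\theta)$ on $S$, put $\nu(G)=d\rho-r\theta$. This is an integer, since $m\mid d$. If $\nu(G)>0$, put
\[s(G)=\frac{b\rho-a\theta}{\nu(G)}=\frac ar+\frac{\rho}{r\,\nu(G)}.\]
Then $s(G)>a/r$, and $s(G)$ is an increasing function of the slope. If $G$ lies on a single fiber, of multiplicity $\mu$, then
\begin{equation}\mu\,\nu(G)\,s(G)\in\Z,\tag{2}\end{equation}
so that $s(G)$ has level at most $\nu(G)$.

Let $E$ be a sheaf whose restriction to the generic fiber is stable of rank $r$ and degree $d$, and define $2t(E)=\chi-\chi(E,E)$. Since $\chi(E,G)=\chi(G,E)=-\nu(G)$, adding the class of $G$ to that of $E$ adds $\nu(G)$ to $t(E)$. If $E$ is torsion free, restriction to the generic fiber shows that $E$ is simple and that $\Hom(E,E\otimes K_S)=H^0(K_S)$. Hence $2t(E)=\dim\Ext^1(E,E)\ge0$. Applying this to the double dual, we see that a torsion free $E$ with $t(E)<r$ is locally free.

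\begin{st}{Lemma 1.1}
Suppose that $t(E)\le t$ and that $\nu>0$ on all nonzero torsion subsheaves of $E$. Let $E\to Q$ be a nonzero map to a stable fiber sheaf with $\nu(Q)>0$. Then $E$ has a stable quotient $G$ such that $s(G)$ is a wall and $a/r<s(G)\le s(Q)$. If the map is not surjective, we can arrange that $s(G)<s(Q)$.
\end{st}
\begin{proof}
Let $G$ be a stable quotient of the image of least slope. The inequalities follow from the stability of $Q$. Let $E_1$ be the kernel of $E\to G$, with torsion subsheaf $T$. Then $0\le t(E_1/T)=t(E)-\nu(G)-\nu(T)$, so $\nu(G)\le t$. Now use (2).
\end{proof}

Let $a/r<a'/r'<1$, with $r'$ prime to $a'\iota(S)$. The stable sheaves $Q$ of type $(ra'-ar',\,da'-br')$ have $\nu(Q)=r'$ and $s(Q)=a'/r'$. By (0.1)(i) they form a surface $S'$, and there is an equivalence $\Psi\colon D(S)\to D(S')$ taking each $Q[1]$ to a skyscraper sheaf. The matrix of $\Psi\Phi$ sends $(a',-r')$ to $(0,-1)$, so its first row is $(r',a')$. Thus $\Psi$ takes the Chern classes of $M$ to those of a moduli space $M'$ on $S'$ with invariants $a'$, $r'$. On smooth fibers it carries the bundles parametrized by $Y$ to those parametrized by $Y'$, and so identifies $Y'$ with $Y$.

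\begin{st}{Proposition 1.2}
Let $E$ be a sheaf, possibly with torsion, which is stable on the generic fiber and has the Chern classes of $M$. If $\Hom(E,Q)=\Hom(Q,E)=0$ for all $Q\in S'$, then $\Psi(E)\in M'$. If $(a/r,a'/r']$ contains no wall, then $\Psi$ induces an isomorphism $M\cong M'$.
\end{st}
\begin{proof}
By Serre duality $\Ext^i(E,Q)=0$ for $i\ne1$. So $\Psi(E)$ is a vector bundle, and the same holds in flat families. It is simple on a general fiber, hence stable there. If there is no wall, (1.1) shows that this applies to every $E\in M$. An injective morphism between smooth irreducible projective varieties of the same dimension is an isomorphism.
\end{proof}

A general member of $M$ is the kernel of a map from the rigid bundle $\Phi(\OO_Y)$ onto the sum of $t$ sheaves parametrized by $Y$. Since $\Psi$ preserves this description, the maps which it induces are compatible with the birational maps from $Y^{[t]}$.

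Call $M$ \emph{normalized} if $r>t$ and $a/r<\frac12$; then $a/r\in I$. Every $M$ is isomorphic to a normalized one with the same $Y$ and $I$. Indeed, by (1.2) we may increase $a/r$ slightly so that $r>t$. All members of $M$ are then locally free. Dualizing them replaces $(a,b)$ by $(r-a,b-d)$, and $J^{b-d}(S)\cong J^b(S)$.

\begin{st}{Proposition 1.3}
Let $M$ be normalized, with $t\ge0$. Then $h$ extends to a morphism $M\to\PP^t$, and $M$ and $Y^{[t]}$ are isomorphic in codimension one. If $E\in M$ and $E'$ is the kernel of a surjection onto a fiber sheaf $G$ over $p$ with $\nu(G)>0$, then $h(E)=h(E')+\nu(G)p$.
\end{st}
\begin{proof}
For $E\in M$ we have $\pi_*\ad E=0$, and $R^1\pi_*\ad E$ is torsion of length $2t$. If $\cE$ is the universal bundle, the determinant of $R\pi_*\ad\cE$ therefore defines a morphism $M\to\Sym^{2t}\PP^1$. An elementary modification over $p$ changes the divisor only at $p$, and by twice the change in $t(E)$. So for general $Z$ the divisor of $\Phi(I_Z)$ is $2h(Z)$. As doubling is a closed embedding $\PP^t\to\PP^{2t}$, we obtain $h$ and the last assertion.

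The tangent bundle of $M$ is $R\Gamma(S,\ad\cE)[1]$, and the odd components of $\operatorname{ch}(\ad\cE)$ vanish. By Grothendieck--Riemann--Roch, $K_M$ is a rational multiple of the slant product $\operatorname{ch}_2(\ad\cE)/f=-2h^*\OO(1)$. Hence $M$ and $Y^{[t]}$ are both smooth minimal models over $\PP^1{}^{(t)}=\PP^t$, and [11, 3.52] applies.
\end{proof}

We identify the groups $H^2$ and $\operatorname{Pic}$ of $M$ with those of $Y^{[t]}$. If $\alpha\cdot f=0$, then $\alpha$ is rationally trivial near each fiber of $Y$. So for small open sets $U\subset\PP^t$, the rational class of $L$ on $h^{-1}(U)$ depends only on $(x,\lambda)$. This holds on $Y^{[t]}$, and hence on $M$ by (1.3). In particular nefness and ampleness on a fiber of $h$ depend only on $(x,\lambda)$.

Let $\Sigma_0\subset\PP^t$ be the set of divisors with a point of multiplicity at least three. For $m_i>1$ let $\Sigma_i$ be the set of divisors containing $2p_i$. Their union $\Sigma$ has codimension at least two.

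Let $\beta\in K(S)$ satisfy $\chi(\beta,E)=0$ for $E\in M$, and put $L(\beta)=\det R\Hom(\beta,\cE)^{-1}$. Its coordinates are determined by
\begin{equation}\operatorname{rk}\beta=r\lambda-ax,\qquad c_1(\beta)\cdot f=d\lambda-bx.\tag{3}\end{equation}
To see this, suppose that $h(Z)\notin\Sigma_0$ and that $Z$ misses the multiple fibers. Since $r/a>2$, $I_Z$ has no nonzero map to a stable sheaf of type $(a,-r)$. On the set of such $Z$ we therefore have $L(\beta)=\det((\Phi^{-1}\beta)^\vee)^{[t]}$. The only divisors outside this set are the $D_{F_i}$, which have $x=\lambda=0$. So $\Phi^{-1}\beta$ has rank $\lambda$ and fiber degree $-x$, which is (3).

By [10, 8.1.11], the Donaldson class $\mu(H)$ of the polarization is nef. It is a positive multiple of some $L(\beta)$ with $\operatorname{rk}\beta=0$ and $c_1(\beta)\cdot f<0$. Thus
\begin{equation}\mu(H)\text{ is nef, with }x>0\text{ and }\lambda/x=a/r.\tag{4}\end{equation}

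\begin{st}{Theorem 1.4}
Up to isomorphism over $Y^{[t]}$ in the birational sense, a normalized $M$ depends only on $Y$, $t$ and $I$. Denote it by $X(Y,I)$. Every line bundle with $x>0$ and $\lambda/x\in I$ is $h$-ample on $X(Y,I)$. If $I$ is the first chamber, then $X(Y,I)=Y^{[t]}$.
\end{st}
\begin{proof}
By (1.2) and (4), $M$ has $h$-nef classes with $\lambda/x=a'/r'$ for a dense set of values in $(a/r,\sup I)$. By Kleiman's criterion, all classes with $x>0$ and $\lambda/x$ in this interval are $h$-ample. Two spaces with the same $(Y,I)$ thus have a common $h$-ample class $L$. By (1.3), both are $\operatorname{Proj}\bigoplus_n h_*L^n$, and the isomorphism respects the birational maps from $Y^{[t]}$. By (0.1)(iii) we may take $a/r$ as close to $\inf I$ as we like, which gives the second assertion. The last follows in the same way, because $D_\alpha-\varepsilon\delta$ is ample on $Y^{[t]}$ for $\alpha$ ample and $\varepsilon>0$ small.
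\end{proof}

\begin{st}{Lemma 1.5}
If $0<2\lambda<x$, then $L$ is $h$-ample on $Y^{[t]}$ over $\PP^t-\Sigma$. Hence $X(Y,I)\cong Y^{[t]}$ over $\PP^t-\Sigma$.
\end{st}
\begin{proof}
The fibers in question are products of fibers of $\pi$ and of fibers of $Y^{[2]}$ over divisors $2p$, where $f=\pi^{-1}(p)$ is not multiple. It is enough to show that the class with $(x,\lambda)=(2,1)$ is nef on the latter. It is represented by $\det H^{[2]}$, for any line bundle $H$ of fiber degree two near $f$. The local sections of $\pi_*H$ generate $H^{[2]}$ at $Z$ unless $Z$ is a member of the pencil cut out by $H$ on $f$. For any given $Z$ we can avoid this by varying $H$.
\end{proof}

\section*{2. Deformations of the moduli space.}

We recall the classification of elliptic surfaces from [6, Chapter I, \S\S5--7]. The \emph{data} of $Y$ are its Jacobian surface, the points $p_i$, and a point of order $m_i$ on the fiber of the Jacobian over $p_i$. For fixed $\chi,m_1,m_2$, the data are parametrized by a smooth variety $\mathcal T$. It is connected, because nodal Weierstrass equations form a connected space and the monodromy group of a nodal surface is $SL_2(\Z)$. Every point of $\mathcal T$ comes from an algebraic surface. Local sections of the Lie algebra $\mathfrak a\cong R^1\pi_*\OO_Y$ of the Jacobian act on $Y$ as commuting vertical vector fields. Two surfaces with the same data differ by regluing along the exponential of a cocycle in $\mathfrak a$.

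Choose a finite cover of $\PP^1$ by disjoint unions $U_i$ of small disks, such that any $t$ points lie in some $U_i$. Every class in $H^1(\mathfrak a)$ is represented by a cocycle $v_{ij}$ on this cover. For $\tau\in\C$, let $Y_\tau$ be the surface reglued by $\exp(\tau v_{ij})$.

\begin{st}{Lemma 2.1}
There is a smooth proper family $X_\tau$ with $X_0=X(Y,I)$, isomorphic to the family $Y_\tau^{[t]}$ outside subsets of codimension two in each fiber. If $Y_\tau$ is algebraic, then $X_\tau\cong X(Y_\tau,I)$.
\end{st}
\begin{proof}
The sets $\Sym^tU_i$ cover $\PP^t$, and $v_{ij}$ induces a vertical vector field on $Y^{[t]}$ over $\Sym^tU_i\cap\Sym^tU_j$. These fields extend to $X(Y,I)$ by (1.3) and Hartogs' theorem. They commute and form a cocycle, and they are complete because $h$ is proper. Reglue by their flows, which preserve the open set where the birational map is an isomorphism. If $Y_\tau$ is algebraic, take $L$ on $Y_\tau^{[t]}$ with $x>0$ and $\lambda/x\in I$. Its transform is ample on the fibers of $X_\tau\to\PP^t$, since this depends only on $(x,\lambda)$. So $X_\tau=\operatorname{Proj}\bigoplus h_*L^n=X(Y_\tau,I)$.
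\end{proof}

As with the Donaldson polynomials in [6], monodromy restricts the shape of our invariant.

\begin{st}{Lemma 2.2}
For $X=X(Y,I)$ there is a polynomial $P_I$ such that $\int_Xe^L\operatorname{td}(X)=P_I(z,x,\lambda)$ for all $L\in H^2(X;\Q)$.
\end{st}
\begin{proof}
Take $v_{ij}$ in the kernel $\Gamma\subset\mathfrak a$ of the exponential. The families of (2.1) then descend to $\C/\Z$. The monodromy on $H^2(X)$ fixes $\delta$, acts on $H^2(Y)$ by the monodromy $T$ of $Y_\tau$, and preserves the integral.

Now $T$ is induced by a diffeomorphism over $\PP^1$ which is fiberwise isotopic to the identity over each $U_i$. On overlaps, the isotopies differ by the circle actions generated by the $v_{ij}$. So $T$ fixes $f$ and acts trivially on
\[f^\perp/\Q f=H^1(R^1\pi_*\Q)\cong H^1(\Gamma)\otimes\Q.\]
The class of $T\alpha-\alpha$ in this group is found by integrating $\alpha$ along the orbits of the circle actions, and equals $\pm x[v_{ij}]$. Hence the Zariski closure of the group of these isometries is transitive on the set of $\alpha$ with given $x\neq0$ and given $\alpha^2$. The integral is thus a polynomial in $\alpha^2$, $\lambda$, $x$ and $x^{-1}$. No negative powers occur, because $\alpha^2$ and $\lambda$ are algebraically independent on the hyperplane $x=0$.
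\end{proof}

\begin{st}{Theorem 2.3}
For fixed $t$, the deformation type of $X(Y,I)$ depends only on $(\chi,m_1,m_2,I)$.
\end{st}
\begin{proof}
For fixed $I$, (2.1) shows that it depends only on the point of $\mathcal T$. We show that it is locally constant. Write $X(Y,I)$ as a moduli space on $S$, with $d>0$ after twisting. Logarithmic transforms and regluing put $S$ in a family parametrized by a vector bundle with fiber $H^1(\mathfrak a)$ over an open subset of $\mathcal T$.

Consider the $(0,2)$-component of the class $\Delta$ in this family. Its derivative along $H^1(\mathfrak a)$ is the map to $H^2(\OO_S)=H^1(R^1\pi_*\OO_S)$ induced by contraction with $\Delta$. This is multiplication by $\pm d$, as we see on a general fiber. So near $S$, the locus where $\Delta$ stays of type $(1,1)$ maps isomorphically to an open subset of $\mathcal T$.

On this locus $\Delta+nf$ is ample and suitable for $n\gg0$, the bound for suitability being numerical [1, \S2]. The relative moduli space is proper. It is smooth, because the trace free $\Ext^2$ vanishes and the determinant extends. Its fibers are the spaces $X(J^b(S_\tau),I)$, and the data of the surfaces $J^b(S_\tau)$ fill a neighborhood of the data of $Y$.
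\end{proof}

\begin{st}{Proposition 2.4}
Let $S$ be rational with $m>1$. There is a smooth projective family of moduli spaces of rank $r$, over a connected family of polarized surfaces, which contains $M$ and a space $M_1$ on a rational elliptic surface $S_1$ without multiple fibers. Here $a_1\equiv ma \bmod r$.
\end{st}
\begin{proof}
Choose any nodal $S_1$. Neither surface contains a smooth rational curve of square less than $-1$, so each is a blowup of $\PP^2$ at nine distinct points. Let $\ell$ be the class of a line. For $n\gg0$, $H=\ell-nK$ is ample and suitable on both. Since $-K\cdot\Delta=d/m$ is prime to $r$, we can choose $n$ so that $H\cdot\Delta$ is prime to $r$. The configurations for which $H$ is ample form a connected Zariski open set. Over it the relative moduli space is projective, and it is smooth because $K\cdot H<0$. Finally $d_1=d/m$, which gives $a_1$.
\end{proof}

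\section*{3. The Riemann--Roch polynomial.}

Fix a nodal rational elliptic surface $J_0$ with a section. Call $Y$ \emph{general} if two conditions hold. First, $\iota(Y)$ divides a power of $m$. Second, the $j$-function of $Y$ is unramified at each $p_i$, and its value there is not $0$, $1728$ or a critical value of the $j$-function of $J_0$.

General surfaces exist for all $(\chi,m_1,m_2)$. The second condition holds on a dense open subset of $\mathcal T$. For the first, replace $Y$ by $J^n(Y)$, where $n$ is the part prime to $m$ of the order of its generic fiber in the Weil--Ch\^atelet group, and recall that order and index have the same prime factors.

A \emph{coarse chamber} is a component of the complement in $(0,\frac12)$ of the walls of level at most two. For $s$ in a coarse chamber and $i=1,2$, the number $ms$ lies between two consecutive multiples of $m_i/2$. Let $u_i$ be the one which is a multiple of $m_i$, and let $v_i$ be the other. Put $u_0=0$ and $v_0=m/2$. Then
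\begin{equation}0\le u_i\le v_0,\qquad u_i/2\le v_i\le v_0,\qquad |v_i-u_i|=m_i/2.\tag{5}\end{equation}
The first coarse chamber is the one where $u_1=u_2=0$. Define
\[\psi_{u,v}=\tfrac1{12}\bigl((\lambda-u\xi)^3-(\lambda-u\xi)\bigr)\bigl(3\lambda+(u-4v)\xi\bigr).\]
For $\epsilon=\pm1$, the substitution $\lambda\mapsto\epsilon(\lambda-j\xi)$ changes $\psi_{u,v}$ into $\psi_{j+\epsilon u,\,j+\epsilon v}$.

\begin{st}{Theorem 3.1}
If $Y$ is general, then $P_I$ has the form $(1)$ with
\[R=\chi\,\psi_{u_0,v_0}-\psi_{u_1,v_1}-\psi_{u_2,v_2}.\]
\end{st}

Let $s$ be a wall of level $n$. If $ns\in\Z$, put $\gamma(s)=k/m$. Otherwise $nm_is\in\Z$ for exactly one $i$, and we put $\gamma(s)=-1/m_i$.

\begin{st}{Theorem 3.2}
Let $Y$ be general, and let $I<I'$ be adjacent chambers separated by a wall $s$ of level $n\ge3$. Put $e=n(sx-\lambda)$. Then
\[P_{I'}-P_I=(-1)^n\,\gamma(s)\,\frac xn\binom{e+n-1}{2n-1}\frac{z^{t-n}}{(t-n)!}+O(z^{t-n-1}).\]
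\end{st}

These are proved in Sections 6 and 5 respectively. With $w=z-(t-1)(\lambda^2-\frac12)$, a polynomial of the form (1) can be written
\begin{equation}t!\,P_I=w^t+C_2w^{t-2}+\dots+C_t,\qquad C_2=t(t-1)R-\tfrac1{24}t(t^2-1),\tag{6}\end{equation}
where $C_l\in\Q[\xi,\lambda]$ has degree at most $2l$. Let $\bar C_l$ be its part of degree $2l$, and put $q=\alpha^2-2(t-1)\lambda^2$. Since $\hat A=e^{K/2}\operatorname{td}$, the integral $t!\int e^L\hat A$ is given by (6) with $w=\frac12q+\chi+\frac12(t-1)$. In particular
\begin{equation}\frac{t!}{(2t)!}\int L^{2t}=(q/2)^t+\bar C_2\,(q/2)^{t-2}+\dots+\bar C_t.\tag{7}\end{equation}

\begin{st}{Corollary 3.3}
Let $Y$ be general and not a K3 surface. Let $I<I'$ lie in the same coarse chamber, and let $n$ be the least level of a wall between them. There are one or two walls of level $n$ between them, and if there are two, their weights $\gamma$ are negative and distinct. Moreover $\bar C_l'=\bar C_l$ for $l<n$, and
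\begin{equation}\bar C_n'-\bar C_n=c\,m\,\xi\sum_s\gamma(s)(\lambda-ms\,\xi)^{2n-1}\ne0,\tag{8}\end{equation}
where $s$ runs over these walls and $c\ne0$ depends only on $n$ and $t$. If $I$ is the first chamber, the least of the numbers $ms$ is $m_1/n$.
\end{st}
\begin{proof}
Every interval $[j/n,(j+1)/n]$ contains a multiple of $1/(n-1)$. So for each $i$, at most one $s$ between $I$ and $I'$ has $nm_is\in\Z$. If there are two walls, their weights are therefore $-1/m_1$ and $-1/m_2$, with both $m_i>1$. Now sum (3.2) over all the intervening walls. The sum in (8) is nonzero, because the $(2n-1)$st powers of at most $2n$ pairwise nonproportional binary linear forms are linearly independent. Finally, the least positive number of level at most $n$ is $1/nm_2$.
\end{proof}

\noindent{\bf Remark.} For $r=2$ we have $u_i=(m-m_i)/2$ and $v_i=m/2$. The class $\mu(\sigma)$ of [5] has $\xi=2\kappa\cdot\sigma$ and $\lambda=m\kappa\cdot\sigma$. There $24$ times the quartic part of $R$ equals $-2(\chi m^4-m_1^4-m_2^4)(\kappa\cdot\sigma)^4$, in agreement with [5, Theorem 2(iii)].

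\section*{4. Proof of Theorems 1 and 2.}

In this section we assume $(*)$. In topological questions, (2.3) allows us to use one general surface $Y$ for each triple $(\chi,m_1,m_2)$.

Let $Q(T)$ be the quartic part of $R$, evaluated at $\xi=1$, $\lambda=T$. The quartic and quadratic parts of $12\psi_{u,v}$ there are
\begin{equation}\begin{gathered}3T^4-(8u+4v)T^3+(6u^2+12uv)T^2-12u^2vT+(4u^3v-u^4),\\ -3T^2+(2u+4v)T+(u^2-4uv).\end{gathered}\tag{9}\end{equation}
In particular
\[\frac{dQ}{dT}=\chi T^2(T-v_0)-\sum_{i=1,2}(T-u_i)^2(T-v_i).\]
For $Q=a_0T^4+4a_1T^3+6a_2T^2+4a_3T+a_4$, let $g_2(Q)=a_0a_4-4a_1a_3+3a_2^2$ be the classical invariant. It is unchanged by $T\mapsto\pm T+j$, and it vanishes if the binary form is divisible by the cube of a linear form.

\begin{st}{Lemma 4.1}
If $0<T<v_0$ and $T/m$ lies in the closure of the coarse chamber, then $dQ/dT\ne0$ at $T$. The number $g_2(Q)$ is zero on the first coarse chamber, and increases strictly from each coarse chamber to the next.
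\end{st}
\begin{proof}
On the first coarse chamber $Q=T^3\bigl(\frac{\chi-2}4T-\frac k6\bigr)$. This settles the rational case, where there is no other. Let $k>0$. We claim that
\[(T-u_i)^2(v_i-T)\le\frac{m_i}m\,T^2(v_0-T).\]
This is clear if $v_i\le T$. Otherwise $0\le T-u_i\le T$ and $0<v_i-T\le v_0-T$, and the claim follows because $yy'/(y+y')$ increases with both $y$ and $y'$. Hence $dQ/dT\le-\frac kmT^2(v_0-T)<0$.

A point $T_0\in(0,v_0)$ separating two coarse chambers is a multiple of $m_i/2$ for exactly one $i$. On crossing it, one of $u_i,v_i$ stays equal to $T_0$, while the other moves from $T_0-m_i/2$ to $T_0+m_i/2$. This adds $c(T-T_0)^3$ to $Q$, with $c=m_i/3$ or $2m_i/3$. So $g_2$ changes by $-\frac c4\frac{dQ}{dT}(T_0)>0$.
\end{proof}

It follows that $\bar C_2$ is never a multiple of a fourth power. So (A.2) applies to any isomorphism of the integral cohomology rings of $M$ and $M'$. It gives $\chi=\chi'$, a sign $\epsilon$ and an integer $j$ such that
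\begin{equation}\bar C_l(\xi,\lambda)=\bar C_l'\bigl(\xi,\epsilon(\lambda-j\xi)\bigr)\qquad(2\le l\le t).\tag{10}\end{equation}
If $M$ and $M'$ are homeomorphic, the same relation holds between $R$ and $R'$.

\begin{proof}[Proof of Theorem 2]
By (1.4), (iii) implies (i), and (i) implies (ii). Suppose that $H^*(M;\Q)\cong H^*(W^{[t]};\Q)$ for a surface $W$. Then $b_1(W)=0$. By (0.2), the top intersection form of $W^{[t]}$ has the shape (7), with coefficients which are polynomials in $\lambda_W$ and $\alpha K_W$. The coefficient $\bar C_2$ is divisible by $\lambda_W^3$. All the coefficients vanish for $\lambda_W=0$, since $D_\alpha^{2t}=\frac{(2t)!}{t!}(\alpha^2/2)^t$.

By (A.1), the coefficients for $M$ are nonzero multiples of these. So $g_2(Q)=0$, $I$ lies in the first coarse chamber, and $\lambda_W$ is proportional to $\lambda$. Thus all the $\bar C_l$ vanish at $\lambda=0$, both for $M$ and for $Y^{[t]}$. If $I$ were not the first chamber, this would contradict (8), whose terms all have the same sign at $\lambda=0$.
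\end{proof}

\begin{proof}[Proof of Theorem 1(iii)]
By (2.3), it suffices to show that isomorphic rings force $I=I'$. By (10) and (4.1), $I$ and $I'$ lie in the same coarse chamber, and so $Q(T)=Q(\epsilon(T-j))$. Suppose that $I\neq I'$, and let $D\ne0$ be the difference (8). If $\epsilon=1$, then $j=0$ and (10) gives $D=0$.

If $\epsilon=-1$, the substitution in (10) is an involution which changes the sign of $D$. By linear independence, $T\mapsto j-T$ permutes the numbers $ms$ in (8) and preserves their weights. The weights are distinct, so $ms=j/2$. Thus $j/2m$ lies in the coarse chamber. But $Q$ is symmetric about $j/2$, so its derivative vanishes there. This contradicts (4.1).
\end{proof}

The next lemma is the only step in the classification which needs the Pontrjagin classes.

\begin{st}{Lemma 4.2}
Suppose that $R(\xi,\lambda)=R'(\xi,\epsilon(\lambda-j\xi))$, that $\chi=\chi'$, and that neither coarse chamber is the first. Then $(m_1,m_2)=(m_1',m_2')$.
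\end{st}
\begin{proof}
Neither surface is rational. Renumber so that $u_1\le u_2$ and $u_1'\le u_2'$. Then $u_2>0$. In fact $u_1<u_2$, since a common value would be a positive multiple of $m$. By (9),
\begin{equation}\chi\phi(u_0,v_0)-\phi(u_1,v_1)-\phi(u_2,v_2)\tag{11}\end{equation}
equals the same sum over the points $(j+\epsilon u_i',j+\epsilon v_i')$, whenever $\phi$ is in the span of
\[1,\quad u,\quad u^2,\quad v,\quad uv,\quad u^2v,\quad 4u^3v-u^4.\]
For $\phi=v-u$, the sum (11) is at least $k/2>0$, and likewise for the primed data. So $\epsilon=1$.

\smallskip\noindent{\bf Step I.} We show that $j=0$. If not, we may assume by symmetry that $j>0$. Put $y_i=u_i-j$ and $x_i=u_i'$. The two collections
\[(\underbrace{-j,\dots,-j}_{\chi},x_1,x_2),\qquad(\underbrace{0,\dots,0}_{\chi},y_1,y_2)\]
have equal sums and equal sums of squares.

Suppose first that they coincide. Since $y_2>-j$, this forces $\chi=1$, $u_1=0$, $x_1=0$ and $x_2=y_2$. Taking $\phi=v(u-j)(u-u_2)$ gives $v_1=v_0$. Then one multiplicity equals $1$ and the surface is rational, a contradiction.

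So they differ. List them in increasing order as $(a_l)$ and $(b_l)$. We have $\sum(b_l-a_l)(b_l+a_l-c)=0$ for every $c$, so the sequence $b_l-a_l$ changes sign at least twice. Its first $\chi$ terms are nonnegative. Hence its last two terms are negative and positive respectively, and
\[y_1<x_1\le x_2<y_2.\]
Put $\sigma=x_1+x_2$ and $w_i=(y_i-x_1)(y_i-x_2)>0$. Taking $\phi=(u-j-x_1)(u-j-x_2)$ gives $w_1+w_2=\chi j(j+\sigma)$. Next take
\[\phi=(u-j)(u-j-x_1)(u-j-x_2)(4v-u-3j-\sigma).\]
This lies in the span above and vanishes at the primed points. We obtain
\begin{equation}\sum_{i=1,2}w_i\bigl[HA+y_i(4v_i-u_i-3j-\sigma)\bigr]=0,\tag{12}\end{equation}
where $H=j+x_1x_2/(j+\sigma)$ and $A=4v_0-3j-\sigma$. Since $v_0\ge u_2$, we have $A\ge j+2y_2\ge j+\sigma$, and so $HA\ge j(j+2y_2)+x_1x_2$.

If $y_i\ge0$, we use $4v_i-u_i\ge u_i$ from (5). It shows that the bracket in (12) is at least $j^2+2j(y_2-y_i)+w_i>0$. If $y_i<0$, then $-y_i\le j\le H$ and $4v_i-u_i-3j-\sigma\le A$, so the bracket is nonnegative. As $y_2>0$, this contradicts (12).

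\smallskip\noindent{\bf Step II.} Now $j=0$, and $\phi=u,u^2$ give $u_i=u_i'$. Since $0,u_1,u_2$ are at most three distinct numbers, $\phi=v,uv,u^2v$ give $v_2=v_2'$. They also give $v_1=v_1'$ if $u_1>0$, and $\chi v_0-v_1=\chi v_0'-v_1'$ if $u_1=0$. So $m_2=m_2'$ by (5). In the first case $m_1=m_1'$ as well. In the second, $\chi v_0-v_1=\frac12m_1(\chi m_2-1)$ and $\chi m_2>1$, with the same conclusion.
\end{proof}

\begin{proof}[Proof of Theorem 1(ii)]
Deformation equivalent manifolds are diffeomorphic. By (2.3) and Theorem 1(iii), it suffices to show that a homeomorphism forces the multiplicities to agree. If $g_2(Q)\ne0$, this is (4.2).

Otherwise both chambers lie in the first coarse chamber, and (10) for $l=2$ gives $j=0$ and $k'=\epsilon k$. The coefficients $\bar C_l$ of $Y^{[t]}$ are universal forms of even degree in $\lambda$ and $k\xi$, so those of $Y^{[t]}$ and $Y'^{[t]}$ also satisfy (10). Subtracting, we see that $I'$ is not the first chamber, and that the expressions (8) for $M$ and $M'$, taken relative to the first chambers, have the same $n$ and correspond to each other. By linear independence $\{ms\}=\{\epsilon m's'\}$. Hence $\epsilon=1$, and the least elements give $m_1=m_1'$. Now $k=(\chi m_1-1)m_2-m_1$ determines $m_2$ unless $\chi m_1=1$. In that case $m_2=m_2'=1$ by $(*)$.
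\end{proof}

\begin{proof}[Proof of Theorem 1(i)]
One direction is (1.4). Suppose that $M\cong M'$. Since $K_M$ is a nonzero multiple of $h^*\OO(1)$, the isomorphism covers an automorphism of $\PP^t$. By (1.5), the divisorial part of the set of critical values of $h$ consists of hyperplanes and the hypersurface of nonreduced divisors. The latter is preserved. It is dual to a rational normal curve, so the automorphism comes from $\PP^1$, and we may assume it is the identity.

Restrict to the generic point $\eta$ of the line $p+D$, with $D$ general of degree $t-1$. We get $Y_\eta\times A\cong Y_\eta'\times A'$, where $A$ and $A'$ are constant abelian varieties. The $j$-function of $Y$ is not constant, so $Y_\eta$ has no nonconstant map to $A'$. Hence $Y_\eta\cong Y'_\eta$, and $Y\cong Y'$ by minimality. Finally $I=I'$ by Theorem 1(iii).
\end{proof}

\section*{5. Proof of Theorem 3.2: crossing a wall.}

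Realize the two chambers by normalized spaces $M$ and $M'$ related by $\Psi$ as in (1.2). Then $s$ is the only wall in $(a/r,a'/r']$. Call a stable fiber sheaf $G$ \emph{critical} if $\nu(G)>0$ and $s(G)=s$. By (2), a critical sheaf has $\nu(G)\ge n$, and $n\mid\nu(G)$ if its fiber is not multiple.

\smallskip\noindent{\bf Step I. The critical sheaves.} Those with $\nu=n$ have type $(\rho,\theta)=(n(rs-a),n(ds-b))$. We describe their moduli space $N$, and write $\cG$ for the universal sheaf.

(a) Suppose that $ns\in\Z$. Then $(\rho,\theta)$ is a primitive integer vector. Also $n$ is prime to $m$, and hence to $\iota(S)$. Since $\theta\equiv-bn\bmod\iota(S)$, (0.1)(i) applies. So $N$ is an elliptic surface with $K_N=\frac kmf$, and the spaces $\Ext^2(G,G)$ form the line bundle $K_N^{-1}$.

(b) Suppose that $ns\notin\Z$ and $nm_is\in\Z$. Then $G$ is supported on $F_i$. It is an $\OO_{F_i}$-module, because the nilpotent map $G\to G(F_i)$ vanishes by stability. Its rank $m_i\rho$ and degree $\theta$ are coprime, because $nm_is$ and $n$ are coprime integer combinations of them. So $N$ is the elliptic curve of stable bundles on $F_i$ with this rank and degree. Here $\rho\notin\Z$ and $K_S|F_i$ has order $m_i$. Comparing determinants gives $G\otimes K_S\not\cong G$, so $\Ext^2(G,G)=0$.

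\smallskip\noindent{\bf Step II. The locus to be modified.} Let $U\subset\PP^t$ be the set of divisors which contain no divisor of the form $np+np'$ or $(n+1)p_i$. Since $n\ge3$, its complement has codimension greater than $n$. Put $M_U=h^{-1}(U)$.

Let $M_0$ be the moduli space, of dimension $2(t-n)$, for the class $[E]-[G]$. Let $Z\subset M_0\times N$ be the open set of pairs $(E',G)$ with $h(E')+np\in U$, where $G$ lies over $p$. By (1.1), a nonzero map from a member of $M$ or $M_0$ to a critical sheaf is surjective. So (1.3) has two consequences. For $(E',G)\in Z$, the bundle $E'$ has no nonzero map to any critical sheaf. And if $E\in M_U$ has a nonzero map to some $Q\in S'$, there is a unique exact sequence
\begin{equation}0\to E'\to E\to G\to0,\qquad (E',G)\in Z.\tag{13}\end{equation}
By Serre duality, the spaces $\Ext^1(G,E')$ and $\Ext^1(E',G)$ form vector bundles $A$ and $B$ of rank $n$ on $Z$.

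Conversely, every nonsplit extension (13) is torsion free. Indeed its torsion $T$ is a proper subsheaf of $G$, and $\nu(T)\le t$ because $t(E/T)\geq0$. If $T\neq0$, its stable factors all have slope less than that of $G$. They would then have $0<\nu\le t$ and define walls in $(a/r,s)$.

Let $P=\PP(A)$ be the bundle of lines in $A$, with its universal extension of $\cG\otimes\OO(-1)$ by $\cE'$. It maps bijectively to the relative Quot scheme over $M_U$ of quotients of type $(\rho,\theta)$. That scheme is embedded in $M_U$, because (13) is unique and $\Hom(E',G)=0$. Its tangent space is the kernel of
\[\Ext^1(E,E)\to\Ext^1(E,G)\to\Ext^1(E',G)\]
by [10, 2.2.7]. Since $\Hom(E',G\otimes K_S)=0$, we have $\Hom(E',E\otimes K_S)=H^0(K_S)$. By duality $\Ext^2(E,E')\to\Ext^2(E,E)$ is injective, so the first arrow is onto. The cokernel of the second is $\Ext^2(G,G)$, because $\Ext^2(E,G)=0$.

The tangent space therefore has dimension $2t-n+1$ in case (a) and $2t-n$ in case (b). This equals $\dim P$. So $P$ is a closed submanifold of $M_U$, with normal bundle
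\[\ker\bigl(B(-1)\to K_N^{-1}\bigr)\ \text{ in case (a)},\qquad B(-1)\ \text{ in case (b)}.\]

\smallskip\noindent{\bf Step III. The modification.} Let $\widetilde M$ be the blowup of $M_U$ along $P$, with exceptional divisor $D$. In case (b), $D=\PP(A)\times_Z\PP(B)$. In case (a), $D$ is the divisor in this product cut out by a section of $\OO(1,1)\otimes K_N^{-1}$. In both cases $\OO_D(D)=\OO(-1,-1)$.

Let $\cE''$ be the kernel of the surjection from the pullback of $\cE$ to $\cG\otimes\OO(-1,0)$ along $S\times D$. It is flat over $\widetilde M$. At a point of $D$ it restricts to an extension
\[0\to G\to E''\to E'\to0\]
whose class is the image of the normal direction in $\Ext^1(E',G)$. These are the standard facts of [5, Appendix]; Lemma A.3 and the second proof of Proposition A.1 given there apply to any flat quotient. In particular the extension does not split.

For $Q\in S'$ we have $\Hom(Q,E'')=\Hom(Q,G)=0$, by slopes. If $\Hom(E'',Q)\ne0$, then (1.1) gives a critical quotient of $E''$. The quotient map does not factor through $E'$, so it is an isomorphism on $G$ and splits the extension. This is impossible.

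By (1.2), $\Psi(\cE'')$ defines a proper birational morphism $\widetilde M\to M'_U$. Take $L=L(\beta)$, whose transform on $M'$ is $L'=L(\Psi\beta)$. By (3), $\chi(\beta,G)=e$. Hence $L'$ pulls back to $L(eD)$, and
\[L|P=\OO(e)\otimes\Lambda,\qquad\Lambda=\det R\Hom(\beta,\cE'\oplus\cG)^{-1}.\]

\smallskip\noindent{\bf Step IV. The Euler characteristics.} Assume $e\ge n$. Restrict everything over a general linear space $\Pi=\PP^n\subset U$, which we indicate by a subscript. Then
\[\chi(M'_\Pi,L')-\chi(M_\Pi,L)=\sum_{j=1}^e\chi\bigl(D_\Pi,\OO(e-j,-j)\otimes\Lambda\bigr).\]
The direct image of $\sum_j\OO(e-j,-j)\otimes\Lambda$ from $\PP(A)\times_Z\PP(B)$ to $Z$ is $(-1)^{n-1}\mathcal W$, where
\[\mathcal W=\Sym^{e-n}(A^*\oplus B)\otimes\det B\otimes\Lambda,\qquad\operatorname{rk}\mathcal W=\binom{e+n-1}{2n-1}.\]
Twisting the sum by $\OO(-1,-1)$ shifts $j$ by one. This does not change the direct image, since the terms $j=1$ and $j=e+1$ contribute nothing. So the difference above is $(-1)^{n-1}\chi(Z_\Pi,\mathcal W)$ in case (b), and $(-1)^{n-1}\chi(Z_\Pi,\mathcal W\otimes(1-K_N))$ in case (a).

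In case (b), $Z_\Pi=T\times C$, where $C=N$ and $T$ is a general fiber of $M_0\to\PP^{t-n}$. In case (a), $\operatorname{ch}(1-K_N)=-\frac kmf$, and a general fiber of $Z_\Pi\to\PP^1$ is $T\times C$, where $C$ is a fiber of $N$. So in both cases we need $\chi(T\times C,\mathcal W)$. The curve $C$ parametrizes stable bundles on a smooth curve $F$, the reduction of a fiber of multiplicity $\mu$, where $\mu=1$ in case (a) and $\mu=m_i$ in case (b).

Over $T$ we may take for $\cE'$ the transform of the universal ideal sheaf, since $\mathcal W$ is unchanged by twisting $\cE'$. Near $F$ this is a constant bundle $V_0$. So $A$ and $B$ come from $C$. On $T$, a product of $t-n$ elliptic curves, $\Lambda$ is an external product of line bundles of degree $x$. Thus $\chi(T\times C,\mathcal W)=x^{t-n}\deg(\mathcal W|C)$.

For $V\in K(F)\otimes\Q$, let $\phi(V)$ be the degree of $R\Hom_F(V,\cG)$ on $C$. It is linear in the rank and degree of $V$. Also $\phi(G)=-1$, because $R\Hom_F(G,\cG)$ is a skyscraper sheaf of length one in degree one. On $C$ we have $\deg A^*=\deg B=-\phi(V_0|F)$ and $\deg\Lambda=-\phi(\beta|F)$. So $\mathcal W|C$ has slope $-\phi(V)$, where $V=(\beta+\frac enV_0)|F$. Now $\chi_F(V,G)=0$, so $V$ is numerically proportional to $G$. Its rank is $x\rho/n$ by (3), while $G$ has rank $\mu\rho$. The slope is therefore $x/n\mu$. In both cases we conclude that
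\[\chi(M'_\Pi,L')-\chi(M_\Pi,L)=(-1)^n\,\gamma(s)\,\frac xn\binom{e+n-1}{2n-1}\,x^{t-n}.\]

The answer is the same after twisting $L$ by any power of $h^*\OO(1)$, which is trivial on $T\times C$. These line bundles give a Zariski dense set of values of $(z,x,\lambda)$. The left side is the $(t-n)$th finite difference of $P_{I'}-P_I$ in $z$, with step $x$. This proves Theorem 3.2.\qed

\section*{6. Proof of Theorem 3.1: the multiple fibers.}

Let $X=X(Y,I)$, and let $L$ be a line bundle with $x>0$ and $\lambda/x\in I$. The sheaf $h_*L$ is the same for $X$ and for $Y^{[t]}$. On $X$ the higher direct images vanish, by (1.4) and relative Kodaira vanishing. So, taking direct images from $Y^{[t]}$,
\begin{equation}\chi(X,L)-\chi(Y^{[t]},L)=\sum_{j>0}(-1)^{j+1}\chi(\PP^t,R^jh_*L).\tag{14}\end{equation}
By (1.5) these sheaves are supported on the sets $\Sigma_i$, each of dimension $t-2$.

Let $\ell_0$ be the alternating sum, with the signs of (14), of the generic lengths along $\Sigma_0$ when $t=3$. For $m_i>1$ let $\ell_i$ be the corresponding sum at the point $2p_i$ when $t=2$. Near a general point of $\Sigma_i$, the map $h$ is analytically the product of the map for $t=3$ or $t=2$ with copies of $\pi$. By the K\"unneth formula, the multiplicity of the right side of (14) is $x^{t-3}\ell_0$ along $\Sigma_0$, and $x^{t-2}\ell_i$ along $\Sigma_i$ for $i>0$.

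The numbers $\ell_i$ depend only on $(x,\lambda)$ and on the germ of $Y$ along the fiber in question. Indeed, translation by $\exp(v)$ changes a line bundle of fiber degree $x$ by $\pm xv\in R^1\pi_*\OO$. So two line bundles of the same nonzero degree on such a germ differ by a translation; compare the proof of [5, 8.1].

In particular we may compute $\ell_0$ on the Jacobian surface. For that surface and $t=3$, the only wall in $(0,\frac12)$ is $\frac13$. By (1.4) and (3.2), the left side of (14) is then unchanged by twisting with $h^*\OO(1)$. As $\Sigma_0$ is a curve, $\ell_0=0$. The other $\Sigma_i$ are linear spaces, so the leading terms of the Hilbert polynomials in (14) give
\begin{equation}\chi(X,L)-\chi(Y^{[t]},L)=(\ell_1+\ell_2)\frac{z^{t-2}}{(t-2)!}+O(z^{t-3}),\tag{15}\end{equation}
where $\ell_i=0$ if $m_i=1$. So far we have not used that $Y$ is general.

Since $Y$ is general, its germ along $F_i$ also occurs on a logarithmic transform $Y_0$ of $J_0$. This is a rational surface with one multiple fiber, of multiplicity $\mu=m_i$. Until the last paragraph we work on $Y_0$, with $t=2$ and $\xi=x/\mu$. The chamber $I$ lies in a chamber $I_0$ for $Y_0$. By (0.2) and (15), the polynomial of $X_0=X(Y_0,I_0)$ has the form (1) with
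\[R_0=-\psi_{0,1/2}+\ell_i.\]
Write $X_0$ as a normalized moduli space, and deform it to $M_1$ by (2.4). For $t=2$ and no multiple fibers there is only one chamber. So $M_1$ is a Hilbert scheme, and $R_1=-\psi_{0,1/2}$. By (A.2), parallel transport is given, up to an overall sign, by $\xi_1=\xi$ and $\lambda_1=\epsilon(\lambda-j\xi)$. Therefore
\[R_0=-\psi_{j,\,j+\epsilon/2}.\]

To find $j$ and $\epsilon$, we use the class $\mu(H)$. It is parallel in the family, and is unchanged by dualizing. By (4) it has $\lambda/\xi=\mu a/r$ on $X_0$, and $\lambda_1/\xi_1=\|\mu a/r\|$ on $M_1$. Thus $\epsilon(\mu a/r-j)=\|\mu a/r\|\in(0,\frac12)$. So $j$ is the integer nearest to $\mu a/r$, and $j+\epsilon/2$ is the half-integer on the other side of $\mu a/r$.

Now return to $Y$, where $x/m_i=m_l\xi$ with $l=3-i$. Then $jm_l=u_l$ and $(j+\epsilon/2)m_l=v_l$, so that
\[\ell_i=\psi_{0,\,m_l/2}-\psi_{u_l,v_l}.\]
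This also holds if $m_i=1$, when both sides vanish. By (0.2), the Hilbert scheme has $R=\chi\psi_{0,m/2}-\psi_{0,m_1/2}-\psi_{0,m_2/2}$. Adding $\ell_1+\ell_2$ proves Theorem 3.1.\qed

\section*{Appendix: Uniqueness of the expansion.}

\begin{st}{Lemma A.1}
Let $w$ and $w'$ be polynomials of degree two, with nondegenerate quadratic parts, on a complex vector space of dimension at least $11$. Let $C_2,\dots,C_t$ be polynomials in two linear forms, and let $C_2',\dots,C_t'$ be polynomials in two possibly different linear forms. Suppose that
\[w^t+\sum_{l\ge2}C_lw^{t-l}=w'^t+\sum_{l\ge2}C_l'w'^{t-l}.\]
Then $w'=\zeta w$ and $C_l'=\zeta^lC_l$ for a $t$th root of unity $\zeta$.
\end{st}
\begin{proof}
Choose linear coordinates $(y,y')$, where $y$ consists of four coordinates whose span contains the given forms. Let $\Omega$ be the algebraic closure of $\C(y)$. In $\Omega[y']$ the two sides factor as $\prod(w-\theta_i)$ and $\prod(w'-\theta_i')$, with $\theta_i,\theta_i'\in\Omega$. The quadratic parts in $y'$ have rank at least $11-8=3$, so these factors are irreducible. Hence $w'=\zeta w+\theta$ with $\zeta,\theta\in\Omega$. Since $w$ is transcendental over $\Omega$, we may compare coefficients of its powers. Those of $w^t$ and $w^{t-1}$ give $\zeta^t=1$ and $\theta=0$, and the others give the rest.
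\end{proof}

\begin{st}{Corollary A.2}
Let $X=X(Y,I)$ and $X'=X(Y',I')$ have Riemann--Roch polynomials of the form $(6)$, and suppose that $\bar C_2'$ is not a multiple of a fourth power. Identify $H^2(X;\Z)$ with $H^2(X';\Z)$ by an isomorphism of the cohomology rings. Then $\chi=\chi'$, $q=q'$, and $\bar C_l=\bar C_l'$ as functions on $H^2$. After possibly changing the sign of the identification,
\[\xi'=\xi,\qquad\lambda'=\epsilon(\lambda-j\xi),\qquad\epsilon=\pm1,\quad j\in\Z.\]
If the isomorphism is induced by a homeomorphism, then also $R=R'$ as functions on $H^2$.
\end{st}
\begin{proof}
We have $b_2=12\chi-1\ge11$, so $\chi=\chi'$. The forms (7) agree up to sign. By (A.1), applied after rescaling, $q'=\zeta q$ for a root of unity $\zeta$, which must be $\pm1$. Both forms have signature $(2\chi-1,10\chi)$, so $\zeta=1$. Restricting to the common kernel of $\xi,\lambda,\xi',\lambda'$ shows that the forms (7) are equal. Then (A.1) gives $\bar C_l=\bar C_l'$.

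Since $\bar C_2'$ is not a polynomial in a single linear form, $\xi,\lambda$ and $\xi',\lambda'$ span the same plane in the dual space. Each pair is a basis of the integral points of this plane. The form dual to $q$ has rank one on it, with radical spanned by $\xi$, and likewise by $\xi'$. This gives the stated relations. The change of sign does not affect $q$, $\bar C_l$ or $R$, which are even functions.

A homeomorphism preserves the orientation, by the first paragraph, and preserves $\hat A$ by [12]. Applying (A.1) to $t!\int e^L\hat A$ gives $C_2=C_2'$, and so $R=R'$.
\end{proof}

\begin{thebibliography}{15}
\bibitem{1} M. Bernardara and G. Hein, \emph{The Euclid--Fourier--Mukai algorithm for elliptic surfaces}, Asian J. Math. 18 (2014), 345--364.
\bibitem{2} T. Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998), 115--133.
\bibitem{3} G. Ellingsrud, L. G\"ottsche and M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001), 81--100.
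\bibitem{4} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. 46 (1997), 181--235.
\bibitem{5} R. Friedman, \emph{Vector bundles and $SO(3)$-invariants for elliptic surfaces III: The case of odd fiber degree}, alg-geom/9308004; Part III of J. Amer. Math. Soc. 8 (1995), 29--139.
\bibitem{6} R. Friedman and J. W. Morgan, \emph{Smooth Four-Manifolds and Complex Surfaces}, Springer, 1994.
\bibitem{7} R. Friedman and Z. Qin, \emph{Flips of moduli spaces and transition formulas for Donaldson polynomial invariants of rational surfaces}, Comm. Anal. Geom. 3 (1995), 11--83.
\bibitem{8} L. G\"ottsche and M. Kool, \emph{Virtual Segre and Verlinde numbers of projective surfaces}, arXiv:2007.11631.
\bibitem{9} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999), 63--113.
\bibitem{10} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
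\bibitem{11} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.
\bibitem{12} S. P. Novikov, \emph{Topological invariance of rational classes of Pontrjagin}, Dokl. Akad. Nauk SSSR 163 (1965), 298--300.
\bibitem{13} K. Oguiso and T. Peternell, \emph{On the homeomorphism type of smooth projective fourfolds}, arXiv:1707.05657.
\bibitem{14} K. Yoshioka, \emph{Some notes on the moduli of stable sheaves on elliptic surfaces}, Nagoya Math. J. 154 (1999), 73--102.
\bibitem{15} K. Yoshioka, \emph{Wall crossing for moduli of stable sheaves on an elliptic surface}, arXiv:2010.03163.
\end{thebibliography}
\end{document}
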